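\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Pbf}{\mathbf{P}}
\DeclareMathOperator{\Ch}{\mathbf{Ch}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\im}{im}

\title[The relative Gonz\'alez-Sprinberg formula]{the relative Gonz\'alez-Sprinberg formula: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a flat holomorphic map $f:M\to N$ of complex manifolds with no blowup in codimension $0$. Using MacPherson's graph construction, Liao stated Segre class formulas for the Euler characteristic of the Milnor fibre and for the Milnor number $\mu$, and described the characteristic cycle of $\mu$. We show that these statements are false as printed. The formulas become true if each cycle is first specialised to the normal cone of the fibre of $f$. The proposed characteristic cycle is a limit of the true one, and determines it. We prove the corrected theorem under the original hypotheses by computing a single mapping degree. Ohmoto's formula for the Chern class of $\mu$ follows.
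\end{abstract}

\maketitle

\section{Introduction}

In \cite{GS}, Gonz\'alez-Sprinberg proved a formula, obtained with Verdier, which expresses MacPherson's local Euler obstruction by a Segre class on the Nash modification. Sabbah \cite{Sab} related the Euler obstruction to the Milnor fibre in one-parameter families, and Liao \cite{L18} took up families over a base of any dimension.

Throughout, $f:M\to N$ is a flat holomorphic map of connected complex manifolds of dimensions $m\geq n\geq1$. Its critical set $C(f)$ is nowhere dense. The relative conormal space $T^*_fM\subset T^*M$ is the closure of the bundle $\im df^*$ over $M\setminus C(f)$. We assume that $f$ has \emph{no blowup in codimension $0$}: the nonempty fibres of $T^*_fM\to N$ have dimension $m$. The Milnor fibre at $z\in M$ is $F_z=B_\epsilon(z)\cap f^{-1}(c)$, where $B_\epsilon(z)$ is a small closed ball and $c$ is a regular value with $|c-f(z)|\ll\epsilon$. Put
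\begin{equation}\label{mudef}
\chi(z)=\chi(F_z),\qquad \mu(z)=(-1)^{m-n}\big(\chi(z)-1\big).
\end{equation}

The graph construction for $df^*$, recalled in \S\ref{setting}, produces a cycle $[\tilde M]+\tilde C$ in a Grassmann bundle $p:G\to M$ with quotient bundle $Q$. Here $\tilde M$ is the relative Nash modification, with Nash bundle $T$, and $\tilde C$ lies over $C(f)$. The conormal counterpart of this cycle is $[T^*_fM]+\Sigma$. The main result of \cite{L18}, Theorems 3.4 and 3.19 there, consists of the following assertions and the conormal forms of the first two.
\begin{enumerate}[(A)]
\item $\chi(z)=\int c(T)\cap s(p^{-1}(z),\tilde M)$.
\item $\mu(z)=(-1)^{m-n+1}\int c(Q^\vee)\cap s(p^{-1}(z),\tilde C)$.
\item If $n=1$ or $\tilde M$ is Cohen--Macaulay, then $\chi(z)=\int c(T)\cap s(p^{-1}(z),\tilde M_{f(z)})$, where $\tilde M_{f(z)}$ is the fibre of $\tilde M\to N$.
\item The characteristic cycle of $\mu$ in $T^*(M\times N)$ is $(-1)^{n-1}\Sigma$.
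\end{enumerate}

These assertions cannot be proved as they stand. Formula (A) fails for $f(x)=x^2$, and (B), (C), (D) fail for a pair of quadrics on $\Cbb^3$ (Examples \ref{ex1} and \ref{ex2}). What we prove is a corrected statement with the same hypotheses, Theorem \ref{main}. In (A) and (B) the Segre class has to be taken in two steps, first along the fibre of $f$ and then at $z$. In (D) the characteristic cycle has to be replaced by its limit under the rescaling used in the graph construction. For $n=1$ this gives back (B), (C) and (D) exactly as printed. It also gives (C) for any $n$ when $\dim\tilde M_{f(z)}=m-n$.

The proof follows one integer, the local degree of the map $(w,\theta)\mapsto\theta-\bar w$ on a conic cycle in $T^*(M\times N)$. The curve selection lemma shows that the graph construction preserves it. The Poincar\'e--Hopf theorem computes it on $T^*_fM$. A specialisation and a blowup turn it into a Segre integral. The Thom stratifications, the Grassmannian of complements, the norm estimates and the integral closures of \cite{L18} are not needed.

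The application in \cite{L18} is unaffected by the correction. Say that $f$ has \emph{finite contact type} if $C(f)$ meets every fibre in a discrete set. Let $\pi_N:\Pbf(f^*T^*N)\to M$ be the bundle of lines, with tautological subbundle $\ell_N$ and quotient $\zeta_N$. Let $Z$ be the zero scheme of $df^*:\ell_N\to\pi_N^*T^*M$.

\begin{theorem}\label{ohmoto}
If $f$ is flat and of finite contact type, then
\[
c_*(\mu)=\pi_{N*}\big(c(\zeta_N^\vee)\cap[Z]\big)
=(-1)^{m-n+1}c(f^*TN)\sum_{i>m-n}c_i(TM-f^*TN)\cap[M].
\]
\end{theorem}

For Thom--Boardman generic maps this is due to Ohmoto; see \cite[Theorem 1.1]{L18} and \cite{Ohm}. The last expression for $c_*(\mu)$, without genericity, is the main theorem of Liao's recent paper \cite{L26}. We deduce both in \S\ref{application}.

The paper \cite{L26} is the closest to ours. Its \S3, which allows a singular source, uses the same local degree, proves its invariance under the same degeneration, and builds a characteristic cycle by induction on dimension. The ideas of Lemma \ref{invariance} and Proposition \ref{bijective} below are therefore already there. That proof relies on Sabbah's theorem that the no blowup condition passes to the components of a normal cone \cite[Proposition 3.3]{Sab}, and on the theory of analytic families of cycles. It reaches the Milnor fibre under a stronger hypothesis, through Whitney--Thom stratifications and a microlocal intersection formula. We use none of these. All our cycles stay in one fixed closed set $R$, so the hypothesis is used only once, and a dimension count identifies their components. We do not know an earlier source for the corrected Segre class formulas.

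The absolute case is treated in \S\ref{absolute} and the relative case in \S\ref{relative}. No result of \cite{L18} or \cite{L26} is used, and the formula of \cite{GS} is reproved.

\vspace{0.3cm}
\noindent{\bf Further attributions}: Following a distance function through the graph construction is an idea of MacPherson \cite{Mac}. Lemma \ref{isotropy} is the Lagrangian specialisation principle of \cite{HMS,LT}. The proof of Proposition \ref{gsv} rests on Whitney's observation that limits of secants lie in limits of tangent spaces, and we claim no novelty for it. For the characteristic cycles in the case $n=1$ see \cite{Sab,PP}.

\section{characteristic cycles and the absolute formula}\label{absolute}

\subsection{}
Cycles are analytic and locally finite, homology is Borel--Moore homology, and $\Pbf$ denotes spaces of lines. For a cycle $A=\sum a_i[A_i]$ and a closed subspace $X$ we put $s(X,A)=\sum a_i\,s(X\cap A_i,A_i)$. This is the usual Segre class when $A$ is the cycle of a pure-dimensional space. Segre classes, and limits of one-parameter families of cycles, commute with proper push-forward and flat pull-back \cite[\S\S4.2, 10.1]{Ful}.

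A holomorphic $1$-form \emph{vanishes on} an analytic set $V$ if it restricts to zero on the smooth part of $V$. It then vanishes on every analytic subset of $V$. To see this, pull it back to the normalised blowup of the subset, which is smooth at the general points of the exceptional divisor. In particular the form vanishes along holomorphic arcs in $V$, and hence along real analytic arcs.

\begin{lemma}\label{isotropy}
Let $V$ have pure dimension $k+n$, and let $g$ be a holomorphic map from $V$ to an $n$-dimensional manifold, with fibres of dimension $k$. Let $V^\circ\subset V$ be dense and Zariski open. A holomorphic $1$-form $\alpha$ which vanishes on the fibres of $g|_{V^\circ}$ vanishes on all fibres of $g$.
\end{lemma}

\begin{proof}
Let $v$ be a smooth point of a reduced fibre $X$. Choose an arc $\gamma:\Delta\to V$ with $\gamma(0)=v$ and $\gamma(\tau)\in V^\circ$ for $\tau\neq0$. Let $W$ be a component of $\{(v',\tau): g(v')=g(\gamma(\tau))\}$ containing the graph of $\gamma$. Then $\dim W\geq k+1$, so $W\cap\{\tau=0\}$ contains a neighbourhood of $v$ in $X$. By hypothesis $\alpha\wedge d\tau=0$ on $W$. On the normalisation of $W$, at a general point of $\{\tau=0\}$, we have $\tau=t^e$ for a local coordinate $t$. Thus $\alpha\wedge dt=0$, and $\alpha$ is zero on $\{t=0\}$. Hence it is zero on $X$ near $v$.
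\end{proof}

\subsection{}\label{index}
Let $(w,\theta)$ be the standard coordinates on $T^*\Cbb^r$, and put
\[
\Phi(w,\theta)=\theta-\bar w\in\Cbb^r .
\]
This map is proper on $\{|w|\leq\epsilon\}$. Let $V$ be a conic cycle of dimension $r$ over a neighbourhood of $0$. Call $\epsilon>0$ \emph{admissible} for $V$ if $\Phi$ has no zero on the support of $V$ with $0<|w|\leq\epsilon$. If there is such an $\epsilon$, the \emph{index} $I(V)$ is the local degree of $\Phi|_V$ at the origin. It is additive in $V$. We use two standard properties of degrees.

\begin{enumerate}[(i)]
\item If $V_u$ are the fibre cycles of a family over $\Cbb$, and one $\epsilon$ is admissible for all $u\in[0,1]$, then $I(V_0)=I(V_1)$. This is Stokes' theorem for $\Phi^*\omega$, where $\omega$ is a top form of mass $1$ supported near $0$.

\item Let $Y$ have pure dimension $d$ and be proper over $\{|w|\leq\epsilon\}$. Let $S\subset Y\times\Cbb^r$ be a subbundle of rank $r-d$, with $\bar w\notin S$ when $|w|=\epsilon$. Then the degree of $\Phi$ on $S$ over $0$ is the Euler number (the algebraic number of zeros) of the section $\bar w$ of $\Cbb^r/S$. Indeed, write $\bar w=(a,b)$ in $S\oplus S^\perp$. Then $\Phi=(\theta-a,-b)$ is homotopic to $(\theta,b)$ through $(\theta-ta,e^{\pi it}b)$, and Thom classes are multiplicative.
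\end{enumerate}

Recall the curve selection lemma: a point in the closure of a semianalytic set is the initial point of a real analytic arc which lies in that set for all small $\tau>0$. It shows that a conic Lagrangian cycle has an admissible $\epsilon$. For $\theta\,dw$ vanishes on such a cycle, so $|w|^2$ is constant along any arc on which $\theta=\bar w$.

Apply (ii) to the Nash modification of a subvariety $W$, with $\Cbb^r/S$ the dual Nash bundle. The section $\bar w$ is $\partial|w|^2$, so MacPherson's definition of the Euler obstruction \cite{Mac} reads
\[
I(T^*_W\Cbb^r)=(-1)^{\dim W}\Eu_W(0).
\]
The sign arises because a Hermitian metric identifies a bundle with its dual antilinearly.

On a manifold $X$ of dimension $r$, the isomorphism $\Ch$ from constructible functions to conic Lagrangian cycles is defined by $\Ch(\Eu_W)=(-1)^{\dim W}[T^*_WX]$. Its inverse is thus given by the index at each point. Let $\pi:\Pbf(T^*X)\to X$ be the projection, with tautological line bundle $\ell$ and quotient $\zeta$. For $\varphi$ with nowhere dense support, the conormal form of the definition of MacPherson's class \cite{Sab,Ken} is
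\begin{equation}\label{chern}
c_*(\varphi)=(-1)^{r-1}\pi_*\big(c(\zeta^\vee)\cap\Pbf\Ch(\varphi)\big).
\end{equation}

\subsection{}
Here is the formula of Gonz\'alez-Sprinberg and Verdier, in conormal form.

\begin{proposition}\label{gsv}
If $\Lambda$ is a conic Lagrangian cycle which does not have the zero section as a component, then
\[
I(\Lambda)=(-1)^{r-1}\int c(\zeta^\vee)\cap s(\pi^{-1}(0),\Pbf\Lambda).
\]
\end{proposition}

\begin{proof}
We may take $\Lambda$ irreducible. If $\Lambda=T^*_0\Cbb^r$, both sides are $1$. Otherwise let $Y$ be the blowup of $\Pbf\Lambda$ along $\{w=0\}$, with exceptional divisor $D$. The total space of $\ell$ over $Y$ is a proper modification of $\Lambda$. By (ii), $I(\Lambda)$ is the Euler number of the section $\bar w$ of $\zeta$ on $Y$, whose zero set is $D$.

The line bundle $L=\mathscr O(D)$ is a subbundle of $Y\times\Cbb^r$, and $w$ is its canonical section. Through a point of $D$ take an arc not contained in $D$. Along it $w=\tau^kv+\cdots$, where $v$ spans $L$ at the point, and $\ell$ is spanned by some $\theta(\tau)\neq0$. From $\theta\,dw=0$ we get $\theta(0)\cdot v=0$. But $\bar v\cdot v\neq0$, so $\bar v\notin\ell$.

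Hence the conjugate bundle $\bar L$ injects into $\zeta$ near $D$, and our section is a section of $\bar L$. Conjugation reverses the orientation of a line, so as a section of $\bar L$ it has zero cycle $-[D]$. Since $\dim D=r-2$, multiplicativity of Euler classes gives
\[
I(\Lambda)=-\int c_{r-2}(\zeta/\bar L)\cap[D]=-\int\frac{c(\zeta)}{1-c_1(L)}\cap[D]
=(-1)^{r-1}\int\frac{c(\zeta^\vee)}{1+c_1(L)}\cap[D].
\]
Finally, $(1+c_1(L))^{-1}\cap[D]$ pushes forward to $s(\pi^{-1}(0),\Pbf\Lambda)$ \cite[Corollary 4.2.2]{Ful}.
\end{proof}

\section{maps with no blowup in codimension 0}\label{relative}

\subsection{}\label{setting}
Identify $M$ with the graph of $f$. The restriction of $T^*(M\times N)$ to $M$ is $E=T^*M\oplus f^*T^*N$. We write its points as $(x,\xi,\eta)$, so the canonical form is $\xi\,dx+\eta\,dy$ with $y=f(x)$. We regard $T^*_fM$ as a subset of $\{\eta=0\}$. We keep the notation $\pi,\ell,\zeta$ on $\Pbf(E)$, and let $p:G=\mathrm{Grass}_n(E)\to M$, with tautological bundles $S$ and $Q$.

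For a conic subvariety $\Lambda\subset E$, let $\mathscr W(\Lambda)\subset E\times\Cbb$ be the closure of
\[
\{(x,\xi,\eta,\lambda):\ \lambda\neq0,\ (x,\lambda\xi,\eta)\in\Lambda\},
\]
and let $\lim\Lambda$ be its fibre cycle at $\lambda=0$. Extend $\lim$ to cycles by linearity. The components of $\lim\Lambda$ are \emph{biconic}, that is, stable under scaling $\xi$ and $\eta$ separately.

The graph construction is the case of the conormal bundle $\Gamma=\{\xi+df^*\eta=0\}$ of $M$. Its rescalings are the graphs of $t\,df^*$ with $t=-1/\lambda$, and over $M\setminus C(f)$ they tend to the bundle $\im df^*\oplus0$. Therefore
\[
\lim\Gamma=[T^*_fM]+\Sigma,
\]
where $\Sigma$ lies over $C(f)$. The cycle $\Pbf\Sigma$ is the $[\Sigma_f]$ of \cite{L18}. The same graphs are sections of $G$, and there they tend to $[\tilde M]+\tilde C$. Here $\tilde M$ is the closure of the section $\im df^*\oplus0$, and $\tilde C$ lies over $C(f)$. On $\tilde M$ we have $Q^\vee=T\oplus p^*f^*TN$.

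The two versions are related by the projections $a:\Pbf(S)\to G$ and $b:\Pbf(S)\to\Pbf(E)$. The operator $b_*a^*$ commutes with limits and sends $[\tilde M]$ to $[\Pbf T^*_fM]$, so it sends $\tilde C$ to $\Pbf\Sigma$. Moreover, for any rank $k$ subbundle $S'$ of a pull-back of $E$, with projective bundle $a$, and any class $\beta$ on its base,
\begin{equation}\label{push}
a_*\big(c(\zeta^\vee)\cap a^*\beta\big)=(-1)^{k-1}c\big((E/S')^\vee\big)\cap\beta .
\end{equation}
Indeed $c(\zeta)=c(S'/\ell)\,c(E/S')$, and only the top Chern class of $S'/\ell$ survives $a_*$. That class has degree $1$ on the fibres.

\subsection{}\label{statement}
Fix $z\in M$, and take coordinates $x$ and $y$ centred at $z$ and $f(z)$. Let $q:Y\to M$ be proper and let $A$ be a cycle on $Y$. Over the chart, let $\spe A$ be the limit in $Y\times\Cbb^n$, as $u\to0$, of the graph of $u^{-1}f\circ q$ on $A$. For a variety $A$ this is the cycle of the normal cone to the fibre of $A\to N$ over $f(z)$ \cite[Remark 5.1.1]{Ful}. Define
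\[
s_f(z,A)=s\big(q^{-1}(z)\times\{0\},\ \spe A\big)\in H_*(q^{-1}(z)).
\]
Like the ordinary Segre class, this commutes with proper push-forward and flat pull-back.

\begin{theorem}\label{main}
Let $f$ be flat with no blowup in codimension $0$. For every $z\in M$,
\begin{align*}
\chi(z)&=\int c(T)\cap s_f(z,\tilde M)=(-1)^{n-1}\int c(\zeta^\vee)\cap s_f(z,\Pbf T^*_fM),\\
\mu(z)&=(-1)^{m-n+1}\int c(Q^\vee)\cap s_f(z,\tilde C)=(-1)^m\int c(\zeta^\vee)\cap s_f(z,\Pbf\Sigma).
\end{align*}
The function $\mu$ is constructible, and
\[
\lim\Ch(\mu)=(-1)^{n-1}\Sigma,\qquad c_*(\mu)=(-1)^m\pi_*\big(c(\zeta^\vee)\cap\Pbf\Sigma\big).
\]
\end{theorem}

The next two examples show that the changes are necessary. By \eqref{push}, the Nash and conormal forms of (A) are equivalent, and so are those of (B).

\begin{example}\label{ex1}
For $f(x)=x^2$ on $\Cbb$ we have $\tilde M=M$ and $T=0$. The integral in (A) is $1$, but $F_0$ consists of two points. For $f=x_1^2+x_2^2+x_3^2$, the space $\tilde M$ is the blowup of the origin. With $h$ the hyperplane class, the integral is $\int_{\Pbb^2}(1+h)^{-1}(1-h)^{-1}=1$, but $F_0\simeq S^2$.
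\end{example}

\begin{example}\label{ex2}
The map $f=(x_1^2-x_3^2,\ x_2^2-x_3^2):\Cbb^3\to\Cbb^2$ is flat and of finite contact type. Its general fibre is an elliptic curve minus four points, so $\chi(0)=-4$ and $\mu(0)=5$. The Nash modification
\[
\tilde M=\{x_1t_1=x_2t_2=x_3t_3\}\subset\Cbb^3\times\Pbb^2
\]
is a local complete intersection, hence Cohen--Macaulay. The fibre $\tilde M_0$ consists of four reduced lines and a multiple of $\{0\}\times\Pbb^2$. In particular it is not of dimension $m-n$, contrary to \cite[Proposition 3.10]{L18}. Its equations are homogeneous in $x$, so it is its own normal cone along $\Pbb^2$, and $s(\Pbb^2,\tilde M_0)=k[\Pbb^2]+4[\mathrm{pt}]$ for some $k$. As $T$ has rank $1$, formula (C) gives $4$ instead of $-4$.

By \S\ref{application}, $\Sigma$ is the closure of $\{\eta_1x_1=\eta_2x_2=(\eta_1+\eta_2)x_3=0,\ \eta\neq0\}$, with $\xi$ arbitrary. So $\Pbf\Sigma$ is the sum of $\pi^{-1}(0)=\Pbb^4$ and a $\Pbb^3$-bundle over each coordinate axis. Over the $i$th axis the canonical form is $\xi_i\,dx_i\neq0$. Thus $\Sigma$ is not Lagrangian, and (D) fails. Since $\int_{\Pbb^j}c(\zeta^\vee)=(-1)^j$, formula (B) gives $-(1-3)=2$. On each axis $f$ vanishes to order $2$, so Theorem \ref{main} gives the correct value $-(1-3\cdot2)=5$.
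\end{example}

\subsection{}
We begin the proof of Theorem \ref{main}. Put
\[
R=\{(x,\xi,\eta)\in E:\ (x,\xi)\in T^*_fM\}.
\]
This analytic set is closed and biconic, and it contains $\Gamma$. Over $M\setminus C(f)$, the fibres of $T^*_fM\to N$ are conormal bundles. Hence Lemma \ref{isotropy} gives
\begin{equation}\label{H}
\xi\,dx\ \text{ vanishes on every fibre of }R\to N.
\end{equation}
This is our only use of the no blowup condition. We consider two groups of $(m+n)$-dimensional cycles supported in $R$:
\begin{itemize}
\item $\mathscr L$ consists of the conic Lagrangian cycles;
\item $\mathscr B$ consists of the biconic cycles on which $\eta\,dy$ vanishes.
\end{itemize}
Indices are taken at $z$, with $w=(x,y)$ and $\theta=(\xi,\eta)$.

\begin{lemma}\label{invariance}
The index is defined on $\mathscr B$. If $\Lambda\in\mathscr L$, then $\lim\Lambda\in\mathscr B$ and $I(\lim\Lambda)=I(\Lambda)$.
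\end{lemma}

\begin{proof}
Take $\Lambda$ irreducible. The set $\mathscr W(\Lambda)$ lies in $R\times\Cbb$, and the form $\lambda\,\xi\,dx+\eta\,dy$ vanishes on it. Setting $\lambda=0$ shows that $\lim\Lambda\in\mathscr B$.

Suppose that no $\epsilon$ is admissible for all $\lambda\in[0,1]$. Curve selection gives a real analytic arc in $\mathscr W(\Lambda)$ with $x(0)=0$, on which $\xi=\bar x$, $\eta=\bar y$, $\lambda\in[0,1]$ and $x\neq0$ for $\tau>0$. Along it
\[
\lambda\,\frac{d|x|^2}{d\tau}+\frac{d|y|^2}{d\tau}=0 .
\]
Both terms are nonnegative for small $\tau>0$, because $|x|^2$ and $|y|^2$ are analytic, nonnegative and zero at $\tau=0$. So $y\equiv0$. Now \eqref{H} gives $d|x|^2/d\tau=0$, a contradiction. Property (i) of \S\ref{index} therefore applies. The same argument with $\lambda=0$ gives an admissible $\epsilon$ for any cycle in $\mathscr B$.
\end{proof}

\subsection{}
Next we compute the index, first topologically and then algebraically.

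\begin{lemma}\label{milnor}
$I(T^*_fM)=(-1)^m\chi(F_z)$.
\end{lemma}

\begin{proof}
The cycle $[T^*_fM]$ is in $\mathscr B$, and on it $\Phi=(\xi-\bar x,-\overline{f(x)})$. Choose $\epsilon$ so that there is no zero with $0<|x|\leq\epsilon$. By properness, the image of $\{|x|=\epsilon\}$ misses a ball about $0$. We may compute the degree over any point $(0,-\bar c)$ of that ball, and we take $c$ to be a regular value of $f$.

The part of $T^*_fM$ over $F_z=f^{-1}(c)\cap\{|x|\leq\epsilon\}$ is the conormal bundle of $F_z$. It does not contain $\bar x$ when $|x|=\epsilon$. So $F_z$ is a compact manifold with boundary, and the gradient of $|x|^2$ points outwards. The map $y\mapsto-\bar y$ has degree $(-1)^n$. Hence, by (ii), the index is $(-1)^n$ times the Euler number of the section $\partial|x|^2$ of $T^*F_z$. By the Poincar\'e--Hopf theorem, that number is $(-1)^{m-n}\chi(F_z)$.
\end{proof}

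\begin{lemma}\label{segre}
If $V\in\mathscr B$, then $I(V)=(-1)^{m+n-1}\int c(\zeta^\vee)\cap s_f(z,\Pbf V)$.
\end{lemma}

\begin{proof}
Take $V$ irreducible. In our charts $E\times\Cbb^n=T^*(M\times\Cbb^n)$, and $V_0=\spe V$ is the limit of
\[
V_u=\{(x,y,\xi,\eta):\ (x,\xi,\eta)\in V,\ y=f(x)/u\},\qquad V_1=V.
\]
The form $\eta\,dy$ vanishes on $V_u$ for $u\neq0$, hence on $V_0$ by Lemma \ref{isotropy}. On $V_0$ we have $f(x)=0$ and $(x,\xi,\eta)\in R$, so $\xi\,dx$ vanishes there by \eqref{H}. Thus $V_0$ is a conic Lagrangian cycle, and the zero section is not one of its components.

A zero of $\Phi$ on $V_u$, for $0<u\leq1$, gives a point $(x,\bar x,\overline{f(x)}/u)$ of $V$. Since $V$ is biconic, $(x,\bar x,\overline{f(x)})$ is a zero of $\Phi$ on $V$. For small $x$ this forces $x=0$, and so $y=0$. Hence one $\epsilon$ is admissible for all $u\in[0,1]$, and $I(V)=I(V_0)$. Now apply Proposition \ref{gsv} to $V_0$.
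\end{proof}

\begin{proof}[Proof of the formulas for $\chi(z)$ and $\mu(z)$]
Since $M$ is smooth, $I(\Gamma)=(-1)^m$. Lemmas \ref{invariance} and \ref{milnor}, with \eqref{mudef}, show that $\Sigma\in\mathscr B$ and
\begin{equation}\label{indexsigma}
I(\Sigma)=I(\Gamma)-I(T^*_fM)=(-1)^m\big(1-\chi(z)\big)=(-1)^{n-1}\mu(z).
\end{equation}
Lemma \ref{segre}, applied to $T^*_fM$ and to $\Sigma$, gives the two conormal formulas. The two Nash formulas follow from \eqref{push} with $k=n$, since $s_f$ commutes with $b_*a^*$ and $p^*f^*TN$ is trivial on $p^{-1}(z)$.
\end{proof}

\begin{corol}
If $n=1$, then \textup{(B)}, \textup{(C)} and \textup{(D)} hold. For any $n$, the formula in \textup{(C)} holds if $\tilde M$ is Cohen--Macaulay and $\dim\tilde M_{f(z)}=m-n$.
\end{corol}

\begin{proof}
In both cases the components of $f$ form a regular sequence on $\tilde M$. So $\spe\tilde M=[\tilde M_{f(z)}\times\Cbb^n]$ and $s_f(z,\tilde M)=s(p^{-1}(z),\tilde M_{f(z)})$, which gives (C).

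If $n=1$, then $f$ is locally constant on $C(f)$. Near $z$ we therefore have $\spe\tilde C=\tilde C\times\{0\}$, which gives (B). For the same reason \eqref{H} shows that $\Sigma$ is Lagrangian, and then \eqref{indexsigma} gives (D).
\end{proof}

\subsection{}
It remains to prove the last sentence of Theorem \ref{main}. The next proposition also shows that $\Sigma$ determines $\Ch(\mu)$.

\begin{proposition}\label{bijective}
The map $\lim:\mathscr L\to\mathscr B$ is bijective.
\end{proposition}

\begin{proof}
It is injective by Lemma \ref{invariance}, since a conic Lagrangian cycle is determined by its indices.

Let $V\in\mathscr B$ be irreducible. As $V$ is conic, its image $W\subset M$ is a subvariety. Let $W^\circ$ be the set of smooth points of $W$ at which $g=f|_W$ has maximal rank. At a general point of $V$ the projection to $W^\circ$ is a submersion. At such a point $\xi$ kills $\ker dg$ by \eqref{H}, and $\eta$ kills $\im dg$ because $\eta\,dy=0$. So over $W^\circ$,
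\[
V\subset(\ker dg)^\perp\oplus(\im dg)^\perp .
\]
The bundle on the right has a total space of dimension $m+n$, so equality holds.

The conormal space $\Lambda=T^*_W(M\times N)$ is given over $W^\circ$ by $\xi|_{TW}+\eta\circ dg=0$. This equation implies $\xi\in(\ker dg)^\perp$, so $(x,\xi,0)\in V\subset R$. Hence $\Lambda\in\mathscr L$. The equations
\[
\xi|_{\ker dg}=0,\qquad\lambda\,\xi|_{TW}+\eta\circ dg=0
\]
define a vector bundle of rank $m+n-\dim W$ over $W^\circ\times\Cbb$. This bundle is the restriction of $\mathscr W(\Lambda)$, and its fibre at $\lambda=0$ is $V|_{W^\circ}$. Thus $V-\lim\Lambda\in\mathscr B$ lies over $W\setminus W^\circ$. Applying this to all components of a cycle in $\mathscr B$ lowers the dimension of its image in $M$ and keeps the sums locally finite. Surjectivity follows by induction on that dimension.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
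Write $(-1)^{n-1}\Sigma=\lim\Lambda$ with $\Lambda\in\mathscr L$. By Lemma \ref{invariance} and \eqref{indexsigma}, the index of $\Lambda$ at each $z$ is $\mu(z)$. So $\mu$ is constructible and $\Lambda=\Ch(\mu)$. The cycles $\Pbf\Lambda$ and $\Pbf\lim\Lambda$ are fibres of one family, so they are homologous in $\Pbf(E)$. Now \eqref{chern}, with $r=m+n$, gives the formula for $c_*(\mu)$.
\end{proof}

\subsection{}\label{application}
We finish with the application.

\begin{proof}[Proof of Theorem \ref{ohmoto}]
A fibre of $T^*_fM\to N$ consists of a conormal bundle and of subsets of $T^*_xM$ for a discrete set of points $x$. So $f$ has no blowup in codimension $0$.

Let $W\subset C(f)$ be the image of a component of $Z$. Since $f|_W$ has discrete fibres, $df$ has rank at least $\dim W$ at a general point of $W$. Hence $\dim Z\leq n-1$. As $Z$ is locally cut out by $m$ equations in dimension $m+n-1$, it is a local complete intersection of dimension $n-1$, or empty.

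Now work in the open set $\{\eta\neq0\}$ of $E\times\Cbb$. The $m$ equations $\lambda\xi+df^*\eta=0$ define a space whose fibre $K=\{df^*\eta=0\}$ at $\lambda=0$ has dimension $m+n$. This space is therefore a local complete intersection with no component in $\{\lambda=0\}$. It is smooth for $\lambda\neq0$, so it is reduced and coincides with $\mathscr W(\Gamma)$. Thus $\Sigma=[K]$ on $\{\eta\neq0\}$. No component of $\Sigma$ lies in $\{\eta=0\}$, because $R\cap\{\eta=0\}=T^*_fM$ is irreducible of dimension $m+n$ and does not lie over $C(f)$.

Consequently $\Pbf\Sigma$ is the push-forward of the cycle of $\Pbf(\pi_N^*T^*M\oplus\ell_N)|_Z$. Theorem \ref{main} and \eqref{push}, with $k=m+1$, give $c_*(\mu)=\pi_{N*}(c(\zeta_N^\vee)\cap[Z])$.

Put $h=c_1(\ell_N^\vee)$. Then $c(\zeta_N^\vee)=c(f^*TN)/(1+h)$, and $[Z]$ is dual to $\sum_ic_i(T^*M)h^{m-i}$. By \cite[\S3.1]{Ful},
\[
\pi_{N*}(h^j\cap[Z])=c_{m-n+1+j}(T^*M-f^*T^*N)\cap[M].
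\]
Multiplying by $(-1)^jc(f^*TN)$ and summing over $j\geq0$ gives the second equality.
\end{proof}

\end{document}
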